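\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Pointwise asymptotics for Thomson's spectral window]{Pointwise asymptotics for Thomson's spectral window and sharp leakage estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abreu and Romero proved that the spectral window of Thomson's multitaper estimator, with $N$ observations, bandwidth $W$ and $K=\lfloor 2NW\rfloor$ tapers, is within $O(\log N/K)$ of the ideal band-pass kernel in $L^1$. They asked for an $L^\infty$ version. We determine the deviation at every frequency. It is given by an explicit universal profile, up to a relative error $O(1/\log M)$, where $M=N\sin 2\pi W$. The error is uniform in all parameters and its order is optimal. In particular, the $L^1$ distance equals $(\frac{2\log 2}{\pi^2}\log (2+M)+O(1))/K$. The formula extends with vanishing relative error to the whole range $K=2NW+o(M)$, where the leakage can be exponentially small, and with vanishing absolute error to every $K$.
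\end{abstract}

\maketitle

\section{Introduction}

Slepian's \emph{discrete prolate spheroidal sequences} \cite{Slepian} serve as tapers in Thomson's spectral estimator \cite{Thomson} and as a dictionary for signals with off-grid frequencies \cite{DW}. In both applications the performance depends on the sum $\rho_K$ of the squares of the first $K$ Slepian functions. Abreu and Romero \cite{AR} bounded the $L^1$ distance from $\rho_K/K$ to the ideal kernel, and raised the problem of finding an $L^\infty$ counterpart \cite[Section 6]{AR}. We answer with an asymptotic formula that holds simultaneously inside the band, across its edges and in the far sidelobes.

The $L^1$ distance can be estimated from the concentration eigenvalues alone, and later progress has followed that route. The bounds in \cite{BBK} and \cite[Corollary 2]{KRD1} replace $\log N$ by $\log(2+NW)$. Statistical consequences are drawn in \cite{KRD2}, and general domains are treated in \cite{AnR}. For fixed $W$, the leading term of our $L^1$ formula can also be extracted from Slepian's limit law for the eigenvalues (\cite{Slepian}, cf.\ \cite{LW}) and the bounds of \cite{KRD1}. Eigenvalues, however, do not show where the leaked energy goes. Pointwise upper bounds are known for single Slepian functions \cite{SB}, for the approximation of in-band tones when $K$ exceeds the critical value \cite{ZW,ROAST}, and for the weighted taper of Thomson's $F$-test \cite{Wu}. We know of no earlier pointwise asymptotic formula for the deviation of $\rho_K$.

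The idea of comparing the Slepian functions of index near $2NW$ with confluent hypergeometric functions is due to Slepian \cite{Slepian}, who worked with fixed $W$ and without error bounds. The Liouville transformation and the Volterra estimates used here follow the methods of Olver \cite{Olver} and Dunster \cite{Du1}; see \cite{Du2,BK} for their use with the continuous prolates. Our task is to make the comparison uniform in all parameters and to sum it over the tapers without losing relative accuracy.

\section{Thomson's spectral window}

Let $I=[-1/2,1/2]$, $N\ge2$ and $0<W<1/2$. Let $v^{(0)},\dots,v^{(N-1)}$ be the unit eigenvectors of the matrix $\big(\frac{\sin 2\pi W(l-m)}{\pi(l-m)}\big)_{l,m=0}^{N-1}$, with eigenvalues $\lambda_0>\dots>\lambda_{N-1}$. The \emph{Slepian function} $U_k(\xi)$ is $\sum_m v^{(k)}_m e^{2\pi i(m-(N-1)/2)\xi}$, multiplied by a unimodular constant that makes it real. Thus $\int_IU_k^2=1$ and $\int_{-W}^WU_k^2=\lambda_k$.

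Given $N$ samples of a stationary process with spectrum $S$, Thomson's estimator $\widehat S_{(K)}$ averages the periodograms tapered by $v^{(0)},\dots,v^{(K-1)}$. Its expectation is
\begin{equation}\label{eq:mean}
\mathbb E\,\widehat S_{(K)}=S*\frac1K\rho_K,\qquad \rho_K=\sum_{k=0}^{K-1}U_k^2 .
\end{equation}
Note that $0\le\rho_K\le\rho_N\equiv N$. The main theorem of \cite{AR} states that, for $K=\lfloor2NW\rfloor$,
\begin{equation}\label{eq:AR}
\Big\|\frac1K\rho_K-\frac1{2W}\one_{[-W,W]}\Big\|_{L^1(I)}\lesssim\frac{\log N}K .
\end{equation}
Throughout, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute.

Since $\rho_K$ is continuous, its uniform distance to $N\one_{[-W,W]}$ is at least $N/2$. An $L^\infty$ theorem must therefore resolve the edges of the band. We use the effective time-bandwidth product and two signed distances to the edge:
\[
M=N\sin2\pi W,\qquad y=\pi N(|\xi|-W),\qquad s=N\,\frac{\cos2\pi W-\cos2\pi\xi}{2\sin2\pi W}.
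\]
We regard $s$ as an increasing function of $y$. The \emph{edge profile} is defined for real $\gamma,t$ by
\begin{equation}\label{eq:F}
F(\gamma,t)=\frac\pi2\int_\gamma^\infty\psi(b,t)^2\,db,\qquad
\psi(b,t)=\frac1\pi\int_{\mathbb R}\frac{e^{i(t\tanh x+2bx)}}{\cosh x}\,dx .
\end{equation}
The function $\psi$ is real, and $\psi(b,0)=\sech\pi b$.

\begin{theorem}[Pointwise spectral leakage]\label{th:main}
There is an absolute constant $M_0$ such that, if $M\ge M_0$ and $K=\lfloor2NW\rfloor$, then for every $\xi\in I$
\begin{equation}\label{eq:main}
\big|\rho_K(\xi)-N\one_{[-W,W]}(\xi)\big|=N\,F(0,|s|)\Big(1+O\Big(\frac1{\log M}\Big)\Big).
\end{equation}
The error cannot be replaced by $o(1/\log M)$. The profile satisfies $F(0,0)=1/2$ and, for $t\ge0$,
\[
F(0,t)\asymp\frac1{1+t},\qquad tF(0,t)=\frac{\log2}{2\pi}+O\Big(\frac1{\log(2+t)}\Big).
\]
\end{theorem}

Thus, when $M$ and $|s|$ tend to infinity, the left side of \eqref{eq:main} is asymptotic to
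\[
\frac{\log 2}{\pi}\,\frac{\sin2\pi W}{|\cos2\pi\xi-\cos2\pi W|}.
\]
Integration gives the sharp form of \eqref{eq:AR}.

\begin{corollary}\label{cor:L1}
For all $N$ and $W$ with $K=\lfloor2NW\rfloor\ge1$,
\[
\Big\|\frac1K\rho_K-\frac1{2W}\one_{[-W,W]}\Big\|_{L^1(I)}=\frac{2\log2}{\pi^2}\,\frac{\log(2+M)}K+O\Big(\frac1K\Big).
\]
\end{corollary}

Other numbers of tapers are also of interest; for instance, \cite{KRD2} recommends $K=2NW-O(\log NW)$. To treat them, let $c_m=m(N-m)/2$ and
\[
(Tv)_m=\frac{c_m(v_{m-1}-v_m\cos2\pi W)+c_{m+1}(v_{m+1}-v_m\cos2\pi W)}{M},\qquad 0\le m<N.
\]
Up to a shift and a scaling, $T$ is Slepian's commuting tridiagonal matrix. Hence $Tv^{(k)}=\beta_kv^{(k)}$ with $\beta_0>\dots>\beta_{N-1}$ \cite{Slepian}. The next result places no restriction on the parameters.

\begin{theorem}[$L^\infty$ estimate]\label{th:sup}
For all $N\ge2$, $0<W<1/2$, $1\le K\le N-1$ and $\beta\in[\beta_K,\beta_{K-1}]$,
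\[
\sup_{\xi\in I}\Big|\frac1N\rho_K(\xi)-F(\beta,s)\Big|\lesssim\frac1{\log(2+M)} .
\]
\end{theorem}

When tapers are discarded the leakage becomes exponentially small, and one wants a relative error again. This requires a slight change of the arguments of $F$. For small $|\beta|/M$, define a number $\gamma$ and a function $\zeta$ of $y$ by the oriented integrals
\begin{equation}\label{eq:langer}
\gamma=\frac1\pi\int_{s=-2\beta}^{s=0}\Big|1+\frac{2\beta}s\Big|^{1/2}dy,\qquad
\int_0^\zeta\Big|1+\frac{2\gamma}t\Big|^{1/2}dt=\int_0^y\Big|1+\frac{2\beta}s\Big|^{1/2}dy .
\end{equation}
For $\beta=0$ we have $\gamma=0$ and $\zeta=y$.

\begin{theorem}\label{th:rel}
There is an absolute constant $L_0$ with the following property. Suppose that
\[
L_*:=\log\frac M{1+|K-2NW|}\ge L_0 .
\]
Take any $\beta\in[\beta_{K+1},\beta_{K-2}]$, and define $\gamma,\zeta$ by \eqref{eq:langer}. Then for every $\xi\in I$,
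\[
\rho_K(\xi)-N\one_{[-W,W]}(\xi)=N\,\frac\zeta s\,\big(F(\gamma,\zeta)-\one_{(-\infty,0]}(\zeta)\big)\Big(1+O\Big(\frac1{L_*}\Big)\Big),
\]
where $\zeta/s$ is extended by continuity to $|\xi|=W$.
\end{theorem}

By Corollary \ref{cor:L1}, $\|\rho_K-N\one_{[-W,W]}\|_1=|K-2NW|+O(\log M)$ for large $M$. So Theorem \ref{th:rel} is an asymptotic formula in exactly the range where this distance is $o(M)$.

\section{Analysis of the spectral window}

We use the following facts from \cite[Section 2]{Slepian}. The function $U_k$ has the parity of $k$ and exactly $k$ zeros in $(-W,W)$. In our variables, its differential equation is
\begin{equation}\label{eq:ode}
(s\,U_y)_y+\big((1-N^{-2})s+2\beta\big)U=0,\qquad\beta=\beta_k .
\end{equation}
Finally, there is a \emph{symmetry}. Replacing $(W,|\xi|,k)$ by $(\frac12-W,\frac12-|\xi|,N-1-k)$ preserves $M$ and $U_k^2$, turns $\lambda_k$ into $1-\lambda_k$, and reverses the signs of $\beta_k,y,s$. It therefore reverses the signs of $\gamma$ and $\zeta$.

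From \eqref{eq:F} and Plancherel's theorem in the variable $b$,
\begin{equation}\label{eq:planch}
|\psi|,\,|\partial_t\psi|\le1,\qquad\tfrac\pi2\|\psi\|_2^2=1,\qquad\|\partial_b\psi\|_2+\|\partial_t\psi\|_2\lesssim1 .
\end{equation}
Hence $0\le F\le1$, $F$ is Lipschitz on $\mathbb R^2$, and $F(\gamma,t)+F(-\gamma,-t)=1$. By the symmetry and by continuity, it suffices to prove the pointwise formulas outside the band. Unless otherwise stated, we assume $0<y\le y_+:=\pi N(\frac12-W)$.

We have $y_+\ge M/2$ and
\begin{equation}\label{eq:s}
|s_{yy}|\le\frac2M,\qquad|s-y|\le\frac{y^2}M,\qquad s\asymp y\Big(1+\frac yM\Big),\qquad0\le s_y\lesssim\frac sy .
\end{equation}
The first two bounds come from $s_y=\sin2\pi|\xi|/\sin2\pi W$ and also hold for $y<0$. For the lower bound on $s$, write $s=N\sin(y/N)\sin(2\pi W+y/N)/\sin2\pi W$ and note that $\sin(2\pi W+y/N)\ge\max\{\frac12\sin2\pi W,\sin(y/N)\}$.

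Put $\br b=1+|b|$, $L(b)=\log(M/\br b)$, and
\[
n(b)=\frac1{1+e^{2\pi b}},\qquad\cN(\gamma)=\int_\gamma^\infty n=\frac{\log(1+e^{-2\pi\gamma})}{2\pi},\qquad
\omega(b,t)=\Big(\frac t{\br b^{1/3}+|t+2b|}\Big)^{1/2}.
\]
For $b\ge-1$ we have $\omega^2\asymp t/(t+\br b)$. For $t>0$ set
\[
\Phi(b,t)=\cosh(\pi b)\,\psi(b,t),\qquad u(b,t)=\sqrt{\pi n(-b)\,t}\;\Phi(b,t),
\]
\[
f(b,t)=2n(b)u(b,t)^2=\tfrac\pi2t\,\psi(b,t)^2,\qquad G(\gamma,t)=tF(\gamma,t)=\int_\gamma^\infty f(b,t)\,db .
\]
The argument rests on four lemmas, proved in Section \ref{sec:tech}. The first concerns $u$, which is a Coulomb wave function.

\begin{lemma}\label{lem:coul}
\begin{enumerate}
\item[(i)] If $b\ge0$, then $u^2\lesssim\min\{t,\omega\}$ and $t^{3/2}|\partial_t\Phi|\lesssim(t+\br b)\omega^{3/2}$. If moreover $t\lesssim\br b$, then $|\partial_bu|\lesssim|u|+\omega^{3/2}$.
\item[(ii)] For $t\ge4\br b$ we have $u=\im h$, where
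\[
|h|^2=1+O\Big(\frac{\br b}t\Big),\quad\partial_th=ih+O\Big(\frac{\br b}t\Big),\quad\partial_bh=ih\log\frac t{\br b}+O(1).
\]
\item[(iii)] $\int_0^Yu(b,t)^2\,\frac{dt}t=\frac12\log(1+Y/\br b)+O(1)$ for all real $b$ and $Y>0$.
\end{enumerate}
\end{lemma}

Given $\gamma$, let $\Lambda(b)=1+|\log(\br b/\br\gamma)|$. Then $\int_\gamma^\infty\Lambda n\lesssim\cN(\gamma)$, since $\cN(\gamma)\asymp e^{-2\pi\gamma}$ for $\gamma\ge0$ and $\cN(\gamma)\asymp\br\gamma$ for $\gamma\le0$. Call a function $a$ on an interval $[\gamma,B]$ \emph{admissible} if $|a|\lesssim n$ and $|a'|\lesssim\Lambda n$. For such $a$, with $\Var$ denoting total variation,
\begin{equation}\label{eq:adm}
\sup|a|+\Var a\lesssim\cN(\gamma),\qquad\Big|\kappa\int_\gamma^Ba(b)e^{i\kappa b}\,db\Big|\lesssim\cN(\gamma)\quad(\kappa\in\mathbb R).
\end{equation}
If $t\ge16\br\gamma$, then on the interval $\gamma\le b\le t/4-1$ we have
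\begin{equation}\label{eq:split}
f(b,t)=a_0(b)-\re\big(a_1(b)e^{i\kappa b}\big),\qquad\kappa=2\log(t/\br\gamma).
\end{equation}
Here $a_0=n|h|^2$ and $a_1=nh^2e^{-i\kappa b}$ are admissible by Lemma \ref{lem:coul}(ii).

\begin{lemma}\label{lem:prof}
There is an absolute constant $C_1\ge16$ such that $G=G(\gamma,t)$ has the following properties.
\begin{enumerate}
\item[(i)] If $t\ge C_1\br\gamma$, then $G=\cN(\gamma)\big(1+O(1/\log(t/\br\gamma))\big)\asymp\cN(\gamma)$, and the variation of $f(\cdot,t)$ on $[t/8,\infty)$ is $O(G)$.
\item[(ii)] If $t\le C_1\br\gamma$, then the variation of $f(\cdot,t)$ on $[\gamma,\infty)$ is $O(G)$.
\item[(iii)] If $\gamma\le0$, then $F(\gamma,t)\asymp\br\gamma/(\br\gamma+t)$. If $\gamma\ge0$, then
\[
G\gtrsim e^{-2\pi\gamma}\max\big\{\omega(\gamma,t)^3,\ \br\gamma^{-2}\min\{1,t\}\big\}.
\]
\item[(iv)] $|\partial_\gamma\log G|\lesssim1$.
\end{enumerate}
\end{lemma}

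Let $\gamma_k$ be the value of $\gamma$ in \eqref{eq:langer} for $\beta=\beta_k$. Write $\zeta(b,y)$ for the value of $\zeta$ when $\beta$ is chosen so that $\gamma=b$.

\begin{lemma}\label{lem:slep}
There is an absolute $\varepsilon>0$ such that the following holds for large $M$.
\begin{enumerate}
\item[(i)] For $|\beta|\le2\varepsilon M$, each of $d\gamma/d\beta$, $\gamma/\beta$, $\zeta_y$ and $\zeta/y$ is $1+O(|\beta|/M)$ and lies in $[\frac12,2]$. Also $|\partial_b\zeta|\lesssim y/M$ and $\partial_b\zeta=-\log(1+y/M)+O(1)$.
\item[(ii)] We have $\beta_k>0$ for $k\le2NW-1$ and $\beta_k<0$ for $k\ge2NW$. If $|k-2NW|/M$ is small enough, then $|\beta_k|\lesssim1+|k-2NW|$.
\item[(iii)] Let $|\beta_k|\le\varepsilon M$, $L_k=L(\gamma_k)$ and $t=\zeta(\gamma_k,y)$. Up to factors $1+O(1/L_k)$, which lie in $[\frac12,2]$,
\[
\gamma_{k-1}-\gamma_k=\frac\pi{2L_k},\qquad1-\lambda_k=n(\gamma_k),\qquad U_k(W)^2=\frac{\pi^2N}{4L_k\cosh^2\pi\gamma_k},
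\]
\[
\frac sN\,U_k(\xi)^2=2(\gamma_{k-1}-\gamma_k)\,n(\gamma_k)\,\big(u(\gamma_k,t)+r\big)^2 .
\]
The quantity $e^{L_k/2}r$ is always $O(\sqrt t)$. It is $O(1)$ if $t\ge4\br{\gamma_k}$, and $O(\omega(\gamma_k,t)^{3/2})$ if $\gamma_k\ge0$.
\item[(iv)] If $\beta_k>0$, then $|U_k(\xi)|\le|U_k(W)|$. If $0\le\beta_k\le\varepsilon M/14$, then
\[
\frac sN\,\rho_{k+1}(\xi)\lesssim e^{-2\pi\gamma_k}\min\{1,y\}.
\]
\end{enumerate}
\end{lemma}

The first assertions of (ii) and (iv) are due to Said and Beex \cite{SB}; they also come out of our proof. The last lemma compares both the window and the profile with the phase-space density
\[
F_{\rm cl}(\beta,s)=\big|\{z\in[0,1]:-\tfrac s2(1-z^2)>\beta\}\big|.
\]
For $s>0$, this is $0$ if $\beta\ge0$ and $1-(1+2\beta/s)_+^{1/2}$ if $\beta<0$.

\begin{lemma}\label{lem:class}
Let $|\beta|\ge1$. Then $F(\beta,t)=F_{\rm cl}(\beta,t)+O(|\beta|^{-1/28})$ for all $t>0$. If $M\ge1$ and $\beta\in[\beta_K,\beta_{K-1}]$, then also $\rho_K(\xi)/N=F_{\rm cl}(\beta,s)+O(|\beta|^{-1/28})$.
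\end{lemma}

\subsection{Proof of Theorem \ref{th:rel}}
By Lemma \ref{lem:slep}, $\gamma$ and $\zeta$ are well defined, $L(\gamma)\ge L_*-O(1)$, and $|\gamma-\gamma_{K-1}|\lesssim1/L(\gamma)$. By Lemma \ref{lem:prof}(iv) we may replace $\gamma$ by $\gamma_{K-1}$ in the first argument of $G$, leaving $\zeta$ unchanged. From now on $\gamma=\gamma_{K-1}$, $L=L(\gamma)$ and $G=G(\gamma,\zeta)$. We may assume that $L$ is large, and must prove
\begin{equation}\label{eq:goal}
\frac sN\,\rho_K(\xi)=G\,\big(1+O(1/L)\big).
\end{equation}

\textbf{Step 1: truncation.} Let $b_j=\gamma_{K-1-j}$, $\Delta_j=b_{j+1}-b_j$ and $\zeta_j=\zeta(b_j,y)$. Let $J$ be the first index with $b_J\ge\gamma_++\log M$, where $\gamma_+=\max\{\gamma,0\}$. Since $\log M=L+\log\br\gamma$, on $[b_0,b_J]$ we have $\br b\lesssim L\br\gamma=MLe^{-L}$. So $L(b)\ge L/2$ there, and Lemma \ref{lem:slep} applies to all these nodes.

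By Lemmas \ref{lem:slep}(iv) and \ref{lem:coul}(i), both $\frac sN\rho_{K-J}(\xi)$ and $G(b_J,\zeta)$ are $O(e^{-2\pi b_J}\min\{1,y\})$. This is $O(G/M)$, because $G\gtrsim e^{-2\pi\gamma_+}M^{-2}\min\{1,y\}$ by Lemma \ref{lem:prof}(iii). In view of Lemma \ref{lem:slep}(iii), \eqref{eq:goal} will follow from
\begin{equation}\label{eq:sigma}
\Sigma:=\sum_{j<J}2\Delta_j\,n(b_j)\,\tilde u_j^2=G\,\big(1+O(1/L)\big),\qquad\tilde u_j=u(b_j,\zeta_j)+r_j ,
\end{equation}
where $r_j$ is the remainder in that lemma.

\textbf{Step 2: sums and integrals.} Let $d=\pi/(2L)$. Lemma \ref{lem:slep}(iii) gives $\Delta_j\lesssim1/L$ and $|\Delta_j-d|\lesssim\Delta_j\Lambda(b_j)/L$. We claim that, for $m\le J$, $a$ admissible on $[b_0,b_m]$, and $0\le\kappa\le2L$,
\begin{equation}\label{eq:quad}
\sum_{j<m}\Delta_j\,a(b_j)e^{i\kappa b_j}=\int_{b_0}^{b_m}a(b)e^{i\kappa b}\,db+O\big(\cN(\gamma)/L\big).
\end{equation}
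Since $\kappa d\le\pi$, the number $z=i\kappa d/(e^{i\kappa d}-1)$ is $1+O(\kappa/L)$; we set $z=1$ if $\kappa=0$. Direct integration gives
\[
\Delta_je^{i\kappa b_j}=z\int_{b_j}^{b_{j+1}}e^{i\kappa b}\,db+O(|\Delta_j-d|).
\]
Multiplying by $a(b_j)$ and summing, we obtain $z\int ae^{i\kappa b}\,db$ with an error $O(L^{-1}(\Var a+\int_\gamma^\infty\Lambda n))$. By \eqref{eq:adm}, both this error and the effect of replacing $z$ by $1$ are $O(\cN(\gamma)/L)$. This proves \eqref{eq:quad}.

\textbf{Step 3: far from the edge.} Suppose that $y\ge\br\gamma e^{L/200}$. Put $H(b)=h(b,\zeta(b,y))$ for $b\in[b_0,b_J]$. Lemmas \ref{lem:coul}(ii) and \ref{lem:slep} give
\[
2\tilde u_j^2=1-\re\big(H(b_j)^2\big)+O(1/L),\qquad H'(b)=iH(b)\log\frac{\min\{y,M\}}{\br b}+O(1).
\]
So $nH^2e^{-i\kappa b}$ is admissible for $\kappa=2\log(\min\{y,M\}/\br\gamma)\in[L/100,2L]$. By \eqref{eq:quad} and \eqref{eq:adm}, $\Sigma=\cN(\gamma)(1+O(1/L))$. The same holds for $G$ by Lemma \ref{lem:prof}(i), and \eqref{eq:sigma} follows.

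In the remaining steps $y<\br\gamma e^{L/200}$. If $\gamma\le0$, Lemma \ref{lem:prof}(iii) then gives
\begin{equation}\label{eq:low}
F(\gamma,\zeta)\gtrsim e^{-L/200}\ge M^{-1/200}.
\end{equation}

\textbf{Step 4: near the edge, $\gamma\ge-M^{1/4}$.} We first show that
\begin{equation}\label{eq:riem}
\sum_{j<J}\Delta_jf(b_j,\zeta)=G\,\big(1+O(1/L)\big).
\end{equation}
The error of a Riemann sum is at most the mesh times the variation. So if $\zeta\le C_1\br\gamma$, \eqref{eq:riem} follows from Lemma \ref{lem:prof}(ii). Otherwise, let $m\le J$ be the largest index with $b_m\le\zeta/4-1$. On $[b_0,b_m]$ use \eqref{eq:split} and \eqref{eq:quad}. If $m<J$, then $b_m\ge\zeta/8$, and on $[b_m,b_J]$ we use the variation bound of Lemma \ref{lem:prof}(i). Since $G\asymp\cN(\gamma)$, we get \eqref{eq:riem} again.

Now put $u_j^*=(\zeta/\zeta_j)^{1/2}\tilde u_j$. By Lemma \ref{lem:slep}(i),
\[
\zeta_j/\zeta=1+O(1/L),\qquad|\zeta_j-\zeta|\lesssim(1+b_j-\gamma)\,\zeta/M .
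\]
By \eqref{eq:riem} and the triangle inequality in a weighted $\ell^2$ norm, \eqref{eq:sigma} reduces to
\begin{equation}\label{eq:l2}
\sum_{j<J}\Delta_j\,n(b_j)\,\big|u_j^*-u(b_j,\zeta)\big|^2\lesssim e^{-L/3}G .
\end{equation}
If $\gamma\ge0$, the bounds for $\partial_t\Phi$ and $r_j$ give
\[
|u_j^*-u(b_j,\zeta)|\lesssim\Big((1+b_j-\gamma)\frac{\zeta+\br{b_j}}M+e^{-L/4}\Big)\omega(\gamma,\zeta)^{3/2}.
\]
Here $(\zeta+\br{b_j})/M\lesssim e^{-L/4}$. The sum in \eqref{eq:l2} is therefore $O(e^{-L/2}e^{-2\pi\gamma}\omega(\gamma,\zeta)^3)$, and Lemma \ref{lem:prof}(iii) yields \eqref{eq:l2}.

If $-M^{1/4}\le\gamma<0$, then $\br{b_j}\lesssim M^{1/4}$ and $|\zeta_j-\zeta|\lesssim M^{-1/3}$. From $|\partial_t\psi|\le1$ and $|r_j|\lesssim M^{-3/8}\sqrt\zeta$ we get $n(b_j)|u_j^*-u(b_j,\zeta)|^2\lesssim\zeta M^{-2/3}$. The sum in \eqref{eq:l2} is then $O(\zeta M^{-5/12})$, which suffices by \eqref{eq:low}.

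\textbf{Step 5: near the edge, $\gamma<-M^{1/4}$.} Here we prove \eqref{eq:goal} directly. By Lemma \ref{lem:class},
\[
\frac1N\rho_K(\xi)-F(\gamma,\zeta)=F_{\rm cl}(\beta_{K-1},s)-F_{\rm cl}(\gamma,\zeta)+O(M^{-1/112}).
\]
Both $\gamma/\beta_{K-1}$ and $\zeta/s$ are $1+O(e^{-L/2})$, so the two values of $F_{\rm cl}$ differ by $O(e^{-L/4})$. The right side is thus $O(e^{-L/112})$, which is $O(F(\gamma,\zeta)/L)$ by \eqref{eq:low}. \qed

\subsection{Proof of Theorem \ref{th:main}}
The properties of $F(0,t)$ follow from $F(\gamma,0)=n(\gamma)$ and Lemma \ref{lem:prof}. By Lemma \ref{lem:slep}(ii) we may take $\beta=0$ in Theorem \ref{th:rel}. Hence
\begin{equation}\label{eq:crit}
\rho_K(\xi)=\frac Ns\,G(0,y)\,\big(1+O(1/\log M)\big).
\end{equation}
We must replace $G(0,y)$ by $G(0,s)$. If $y\ge M^{1/4}$, both equal $\cN(0)(1+O(1/\log M))$. If $y\le M^{1/4}$, then $s-y$ and $s/y-1$ are $O(M^{-1/2})$, while $F$ is Lipschitz and $F(0,y)\gtrsim M^{-1/4}$. This proves \eqref{eq:main}.

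For optimality, let $W$ increase through a value $(k+1)/(2N)$. Each $U_j^2$ depends continuously on $W$, while $K$ jumps from $k$ to $k+1$. At that value $\beta_k>0>\beta_{k+1}$, so $|\gamma_k|\lesssim1$. By Lemma \ref{lem:slep}(iii), $\rho_K(W)$ jumps by $U_k(W)^2\asymp N/\log M$. So no approximation of $\rho_K(W)$ that is continuous in $W$ can have error $o(N/\log M)$. \qed

\subsection{Proof of Corollary \ref{cor:L1}}
Since $\|(N-\frac K{2W})\one_{[-W,W]}\|_1<1$, it suffices to evaluate $\|\rho_K-N\one_{[-W,W]}\|_1$ up to $O(1)$. This norm is at most $\min\{K+2NW,\,2N-K-2NW\}\lesssim1+M$, so we may assume $M$ large. The function $G(0,\cdot)$ is bounded. By \eqref{eq:s} and Lemma \ref{lem:coul}(iii),
\[
\int_0^{y_+}\frac{G(0,y)}s\,dy=2\int_0^\infty n(b)\int_0^{M/2}u(b,y)^2\,\frac{dy}y\,db+O(1)=\cN(0)\log M+O(1).
\]
Now \eqref{eq:crit} gives $\int_W^{1/2}\rho_K=\frac{\log2}{2\pi^2}\log M+O(1)$. Theorem \ref{th:rel} inside the band gives the same value for $\int_0^W(N-\rho_K)$, and $\rho_K$ is even. \qed

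\subsection{Proof of Theorem \ref{th:sup}}
Both $\rho_K/N$ and $F$ lie in $[0,1]$, so we may assume $M$ large. If $|\beta|\ge M^{1/8}$, apply Lemma \ref{lem:class}. Otherwise Lemma \ref{lem:slep}(ii) and (iii) give $|K-2NW|\lesssim M^{1/8}\log M$. Theorem \ref{th:rel} then yields
\[
\rho_K(\xi)/N=(\zeta/s)F(\gamma,\zeta)+O(1/\log M).
\]
For $y\le M^{1/4}$, the quantities $\gamma-\beta$, $\zeta-s$ and $\zeta/s-1$ are $O(M^{-1/2})$, and $F$ is Lipschitz. For $y\ge M^{1/4}$, both $(\zeta/s)F(\gamma,\zeta)$ and $F(\beta,s)$ are $O(M^{-1/8})$ by Lemma \ref{lem:prof}(i). \qed

\section{The bias of Thomson's multitaper}

Let $K=\lfloor2NW\rfloor$ and $M\ge M_0$. The $L^1$ estimate controls the broadband part of \eqref{eq:mean} through $\|S\|_\infty$, which is wasteful when $S$ has narrow, high peaks. Because the error in \eqref{eq:main} is relative, it can be integrated against any spectrum $S\ge0$:
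\[
\frac1K\int_{I\setminus[-W,W]}S(\xi_0-\xi)\rho_K(\xi)\,d\xi
=\Big(1+O\Big(\frac1{\log M}\Big)\Big)\frac NK\int_{I\setminus[-W,W]}S(\xi_0-\xi)F(0,s)\,d\xi .
\]
No smoothness or boundedness of $S$ is needed. We can also identify the largest out-of-band value of the window.

\begin{corollary}\label{cor:peak}
If $K\le2NW$ and $L_*\ge L_0$, then
\[
\max_{W\le|\xi|\le1/2}\rho_K(\xi)=N(1-\lambda_{K-1})\big(1+O(1/L_*)\big).
\]
\end{corollary}

\begin{proof}
By Lemma \ref{lem:slep}(ii) and (iv), the maximum is $\rho_K(W)$. Take $\beta=\beta_{K-1}$ in Theorem \ref{th:rel} and let $y\downarrow0$. This gives $\rho_K(W)=Nn(\gamma_{K-1})(1+O(1/L_*))$. Now apply Lemma \ref{lem:slep}(iii).
\end{proof}

\section{Approximation of off-grid tones}

Let $\mathbf e_\xi=(e^{2\pi im\xi})_{m=0}^{N-1}$, and let $P_K$ be the orthogonal projection onto the span of $v^{(0)},\dots,v^{(K-1)}$. The relative squared error $\|\mathbf e_\xi-P_K\mathbf e_\xi\|^2/\|\mathbf e_\xi\|^2$ equals $1-\rho_K(\xi)/N$. Its average over the band is estimated in \cite{DW,AR}. Theorem \ref{th:rel} evaluates it for each tone. By the symmetry, Corollary \ref{cor:peak} gives the worst case: if $K\ge2NW$ and $L_*\ge L_0$, then
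\[
\max_{|\xi|\le W}\frac{\|\mathbf e_\xi-P_K\mathbf e_\xi\|^2}{\|\mathbf e_\xi\|^2}=\lambda_K\big(1+O(1/L_*)\big).
\]

\section{Conclusions and outlook}

One function of two variables describes Thomson's window for every number of tapers. It describes the deviation from the ideal kernel, with small relative error, whenever $K=2NW+o(M)$. When $|K-2NW|$ is comparable to $M$ or larger, we obtain only the absolute estimate of Theorem \ref{th:sup}. We have not computed the implied constants, and explicit values would be useful at the small time-bandwidth products common in practice. It would also be interesting to treat unions of bands, where equation \eqref{eq:ode} is not available.

\section{Technical lemmas}\label{sec:tech}

\subsection{Coulomb waves}
In this subsection primes denote $\partial_t$. Euler's integral \cite[13.4.1]{DLMF}, with integration variable $(1+\tanh x)/2$, shows that $\Phi(b,t)=e^{-it}\,{}_1F_1(\frac12+ib;1;2it)$. Hence $\Phi(b,0)=1$ and
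\[
(t\Phi')'+(t+2b)\Phi=0,\qquad u''+\Big(Q+\frac1{4t^2}\Big)u=0,\qquad Q=1+\frac{2b}t .
\]
The large-argument expansion \cite[13.7.2]{DLMF} gives $u=\sin\vartheta+o(1)$ as $t\to\infty$ with $b$ fixed, where
\[
\vartheta(b,t)=\sqrt{t^2+2bt}-b+b\log\big(t+b+\sqrt{t^2+2bt}\,\big)+\tfrac\pi4-\arg\Gamma(\tfrac12+ib).
\]
We have $\vartheta'=\sqrt Q$ and, for $t\ge4\br b$,
\begin{equation}\label{eq:phase}
\partial_b\vartheta=\log\big(t+b+\sqrt{t^2+2bt}\,\big)-\re\tfrac{\Gamma'}\Gamma(\tfrac12+ib)=\log(t/\br b)+O(1).
\end{equation}
Set $t_0=2|b|$ if $b\le-1$, and $t_0=1/(10\br b)$ if $b>-1$. Then $\omega\lesssim t$ for $t\ge t_0$.

\emph{The interval $[0,t_0]$.} If $b\le-1$, the equation shows that $\Phi$ is positive and increasing there. If $b>-1$, we use
\[
\Phi(t)=1-\int_0^t(\tau+2b)\Phi(\tau)\log(t/\tau)\,d\tau .
\]
The kernel has integral at most $1/5$ in absolute value, so $|\Phi-1|\le1/4$. In both cases
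\begin{equation}\label{eq:mono}
0<\Phi(\tau)\le2\Phi(t)\quad\text{and}\quad u(t)^2\lesssim t\qquad(0\le\tau\le t\le t_0).
\end{equation}
For $b\le-1$, the last bound follows from $|\psi|\le1$.

\emph{The interval $[t_0,\infty)$.} Let $t_1=t_0$ if $b\ge0$, and $t_1=2|b|+\br b^{1/3}$ if $b<0$. On $[t_1,\infty)$ we use the Liouville--Green solution $h=Q^{-1/4}e^{i\vartheta}E$ \cite[Chapter 6]{Olver}, where
\begin{equation}\label{eq:volt}
E(t)=1+\frac1{2i}\int_t^\infty\big(1-e^{2i(\vartheta(\tau)-\vartheta(t))}\big)\mathcal R(\tau)E(\tau)\,d\tau
\end{equation}
and $\mathcal R=Q^{-1/4}(Q^{-1/4})''+Q^{-1/2}/(4t^2)$. Iteration bounds $|E-1|$ and $Q^{-1/2}|E'|$ by $\exp(\int_t^\infty|\mathcal R|)-1$. Since $|\mathcal R|\lesssim Q^{-1/2}(t^{-2}+(t+2b)^{-2})$, we have $\int_{t_1}^\infty|\mathcal R|\lesssim1$. On $[t_1,\infty)$ we also have $Q^{-1/2}\asymp\omega$ and $|Q'/Q|\lesssim\sqrt Q$. Therefore $|h|^2\lesssim\omega$ and $|h'|^2\lesssim1/\omega$ there.

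These bounds persist on $[t_0,t_1]$ when $b<0$. Indeed, on that interval $\omega\asymp\br b^{1/3}$, the length is $O(\omega)$, and the potential is $O(\omega^{-2})$. Rescaling by $\br b^{1/3}$ gives an equation with bounded coefficients on a bounded interval.

The behavior at infinity shows that $u=\im h$ and $\im(\bar hh')=1$. Consequently
\begin{equation}\label{eq:env}
|h|^2\lesssim\omega,\qquad|h'|^2\lesssim\omega^{-1},\qquad\omega^{-1}u^2+\omega\,u'^2\asymp1\qquad(t\ge t_0).
\end{equation}
The definition of $\omega$ also gives
\begin{equation}\label{eq:omega}
\int_0^t\omega(b,\tau)\frac{d\tau}\tau\lesssim
\begin{cases}\log(2+t/\br b),&b\in\mathbb R,\\ \omega(b,t)\log(2+t/\br b),&b\ge0.\end{cases}
\end{equation}

\subsection{A perturbation lemma}

\begin{lemma}\label{lem:pert}
Let $V$ be real and continuous. Let $\tilde\Phi$ solve $(t\tilde\Phi')'+(t+2b+V)\tilde\Phi=0$ and be $C^1$ at $0$, with $\tilde\Phi(0)=1$. Put $\tilde u=\sqrt{\pi n(-b)t}\,\tilde\Phi$, and suppose that
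\[
\eta:=\min\{t,t_0\}\sup_{[0,t]}|V|+\int_{t_0}^{\max\{t,t_0\}}|V|\,\omega\,\frac{d\tau}\tau\le1 .
\]
If $t\le t_0$, then $|\tilde u-u|\lesssim\eta u$ at $t$. If $t\ge t_0$, then $\omega^{-1/2}|\tilde u-u|+\omega^{1/2}|\tilde u'-u'|\lesssim\eta$ at $t$.
\end{lemma}

\begin{proof}
On $[0,t_0]$, the quotient $q=\tilde\Phi/\Phi$ satisfies $(t\Phi^2q')'=-V\Phi^2q$. By \eqref{eq:mono}, $|q'(\tau)|\le4\sup|V|\sup_{[0,\tau]}|q|$. Gronwall's inequality gives $q=1+O(\eta)$ and $|q'|\lesssim\sup|V|$. This proves the first claim. Since $\omega(b,t_0)\lesssim t_0$, it also proves the second claim at $t_0$.

Beyond $t_0$, write $(\tilde u,\tilde u')=\im(A\cdot(h,h'))$ with a complex function $A$. By \eqref{eq:env}, $A(t_0)=1+O(\eta)$, and variation of constants gives $|A'|\lesssim|V|\,\omega\,t^{-1}|A|$. Hence $A=1+O(\eta)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:coul}}
(i) For $t\le t_0$ we have $u^2\asymp t\lesssim\omega$ and $|\Phi'|\lesssim\br b$. For $t\ge t_0$, \eqref{eq:env} gives $u^2\lesssim\omega\lesssim t$ and
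\[
t^{3/2}|\Phi'|\lesssim t|u'|+|u|\lesssim t\omega^{-1/2}\asymp(t+\br b)\omega^{3/2}.
\]
For $\partial_bu$, apply Lemma \ref{lem:pert} with $V=2\delta$ and let $\delta\to0$. Here $\eta\lesssim|\delta|\omega$ by \eqref{eq:omega}. The factor $\sqrt{n(-b)}$ contributes $O(|u|)$.

(ii) For $\tau\ge t\ge4\br b$ we have $|\mathcal R(\tau)|+|\partial_b\mathcal R(\tau)|\lesssim\tau^{-2}$ and $|\partial_b(\vartheta(\tau)-\vartheta(t))|\lesssim\log(\tau/t)$. So \eqref{eq:volt} and its derivative in $b$ give $|E-1|+|E'|+|\partial_bE|\lesssim1/t$. In particular,
\begin{equation}\label{eq:hasym}
h=e^{i\vartheta}+O(\br b/t),\qquad h'=ie^{i\vartheta}+O(\br b/t).
\end{equation}
The formula for $\partial_bh$ follows from \eqref{eq:phase}.

(iii) For $t\ge4\br b$ we have $u^2=\frac12-\frac14(\sin2\vartheta)'+O(\br b/t)$, and integration by parts gives the main term. The interval $[t_0,4\br b]$ contributes $O(1)$, by \eqref{eq:env} and \eqref{eq:omega}. So does $[0,t_0]$ if $b>-1$, by \eqref{eq:mono}. If $b\le-1$, multiplying the equation by $\Phi$ gives $\int_0^{t_0}(t_0-t)\Phi^2\le t_0\Phi(t_0)\Phi'(t_0)$. Thus $\int_0^{t_0-1}u^2\,dt/t\le u(t_0)u'(t_0)\lesssim1$. The last unit interval contributes at most $u(t_0)^2/t_0\lesssim1$. \qed

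\subsection{Proof of Lemma \ref{lem:prof}}
(i) For $b\ge t/8$, Lemma \ref{lem:coul}(i) gives $f+|\partial_bf|\lesssim n$. So the variation on $[t/8,\infty)$ is $O(\cN(\gamma))$. Also, the integrals of $f$ and $n$ over $[t/4-1,\infty)$ are $O(e^{-t/2}\cN(\gamma))$. On $[\gamma,t/4-1]$ use \eqref{eq:split}. The integral of $a_0-n$ is $O(\cN(\gamma)\br\gamma/t)$, and the oscillatory term contributes $O(\cN(\gamma)/\kappa)$ by \eqref{eq:adm}. Now choose $C_1$ large.

(iii) By (i) we may assume $t\le C_1\br\gamma$. First let $\gamma\le0$; we need $F\gtrsim1$. If $t\ge C_1$, choose $\gamma'\in[\gamma,0]$ with $t=C_1\br{\gamma'}$. Then $G\ge G(\gamma',t)\asymp t$. If $t\le C_1$, then $F(\gamma,t)\ge F(0,t)\gtrsim1$ by compactness, because $\psi(\cdot,t)$ is real-analytic and not identically zero.

Now let $\gamma\ge0$, and write $\omega=\omega(\gamma,t)$. We claim that there is an absolute $\delta\in(0,1)$ such that
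\begin{equation}\label{eq:two}
u(b,t)^2+u(b+\delta,t)^2\gtrsim\omega^3,\qquad\gamma\le b\le\gamma+1 .
\end{equation}
If $t\le t_0(b)$, then $u(b,t)^2\asymp t\gtrsim\omega^3$. So let $t\ge t_0=t_0(b)$, and put $u_1=u(b,\cdot)$ and $u_2=u(b+\delta,\cdot)$.

We first check that $\int_0^tu_1^2\,d\tau/\tau\gtrsim\omega$. For $t\le2t_0$, the interval $[0,t_0]$ already gives this. For $t\ge2t_0$, divide $[t/2,t]$ into intervals of length $\asymp\omega$. The potential is $O(\omega^{-2})$ there, so on each interval the mean of $u_1^2$ dominates a constant times $u_1^2+\omega^2u_1'^2$. This is $\asymp\omega$ by \eqref{eq:env}, and the bound follows.

Next, Lemma \ref{lem:coul}(i) and \eqref{eq:omega} give $\int_0^t|u_1||u_2-u_1|\,d\tau/\tau\lesssim\delta\omega$. For a small fixed $\delta$, Green's identity therefore yields
\[
(u_1'u_2-u_1u_2')(t)=2\delta\int_0^tu_1u_2\,\frac{d\tau}\tau\gtrsim\omega .
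\]
Since $|u_i'(t)|\lesssim\omega^{-1/2}$, we obtain \eqref{eq:two}.

Integrating \eqref{eq:two} in $b$ gives $G\gtrsim e^{-2\pi\gamma}\omega^3$. If $t\ge t_0(\gamma+1)$, then $\omega^3\gtrsim\br\gamma^{-2}\min\{1,t\}$. For smaller $t$ we have $G\gtrsim e^{-2\pi\gamma}t$ directly.

(ii) If $\gamma\le0$, \eqref{eq:planch} bounds the variation by $\pi t\|\psi\|_2\|\partial_b\psi\|_2\lesssim t$. If $\gamma\ge0$, Lemma \ref{lem:coul}(i) gives $|\partial_bf|\lesssim f+n(b)\,\omega(\gamma,t)^3$ for $b\ge\gamma$. In both cases (iii) completes the proof.

(iv) We need $f(\gamma,t)\lesssim G$. For $t\le C_1\br\gamma$ this follows from (ii), as $f\to0$ when $b\to\infty$. Otherwise $f(\gamma,t)\lesssim n(\gamma)\lesssim\cN(\gamma)\asymp G$. \qed

\subsection{Proof of Lemma \ref{lem:slep}}
Let $\phi$ be the solution of \eqref{eq:ode}, with arbitrary real $\beta$, that is analytic at $y=0$ and has $\phi(0)=1$. Any independent solution is logarithmic at $0$, so $U_k=U_k(W)\phi$ when $\beta=\beta_k$. We have
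\[
s_y^2=\Big(1+\frac{4s}M\cos^2\pi W\Big)\Big(1-\frac{4s}M\sin^2\pi W\Big),
\]
and hence $s_y^2-2ss_{yy}=1+4s^2/N^2$. It follows that $w=\sqrt s\,\phi$ satisfies exactly
\begin{equation}\label{eq:w}
w_{yy}+\Big(1+\frac{2\beta}s+\frac1{4s^2}\Big)w=0 .
\end{equation}

\textbf{Step 1: the change of variable.} We construct an increasing solution of
\begin{equation}\label{eq:eik}
\zeta_y^2\,(1+2\gamma/\zeta)=1+2\beta/s
\end{equation}
that is analytic across $s=0$ and $s=-2\beta$. For a small absolute $\mu>0$, let $z=s/(\mu M)$ and $p=2\beta/(\mu M)$, and write $s_y^2=g(z)$. We look for
\[
\gamma=c\beta,\qquad\zeta=\mu Mc\,z\big(1+(z+p)R(z)\big).
\]
Then $\zeta+2\gamma=\mu Mc\,(z+p)(1+zR)$, so \eqref{eq:eik} follows from
\begin{equation}\label{eq:ift}
c\,\Big(\frac{1+zR}{1+(z+p)R}\Big)^{1/2}\frac d{dz}\big(z+z(z+p)R\big)=g^{-1/2}.
\end{equation}

Let $\mathcal A$ be the Banach algebra of power series in $z$ with absolutely summable coefficients, and let $\mathcal A^1=\{R:R'\in\mathcal A\}$. Near $(c,R,p)=(1,0,0)$, the left side of \eqref{eq:ift} is an analytic map $\mathbb C\times\mathcal A^1\times\mathbb C\to\mathcal A$. Its value at that point is $1$. Its derivative in $(c,R)$ there is the isomorphism $(\dot c,\dot R)\mapsto\dot c+(z^2\dot R)'$. Moreover $\|g^{-1/2}-1\|_{\mathcal A}\lesssim\mu$, uniformly in $W$.

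Fix $\mu$ small. The implicit function theorem gives a solution $(c,R)$ close to $(1,0)$ and analytic in $p$ on a disc of absolute radius. By uniqueness it is real for real $p$. For $p=0$, \eqref{eq:ift} gives $c=1$ and $\zeta=y$. The function $\zeta$ vanishes at $s=0$ and equals $-2\gamma$ at $s=-2\beta$. Integrating \eqref{eq:eik} thus shows that $\gamma$ and $\zeta$ are those of \eqref{eq:langer}.

Let $y_1=\mu M/4$ and $|\beta|\le2\varepsilon M$, with $\varepsilon$ small. For $y\le y_1$ we have $|z|\le1/2$. Cauchy's estimates in $(z,p)$ give (i) in this range, together with
\begin{equation}\label{eq:cauchy}
s\zeta_y/\zeta=1+O(y/M),\qquad\zeta_{yy}=O(M^{-1}),\qquad\zeta_{yyy}=O(M^{-2}).
\end{equation}
For $y\ge y_1$, \eqref{eq:eik} and \eqref{eq:s} give $\zeta_y=1+O(|\beta|/M)$, $\zeta_{yy}=O(y^{-1})$ and $\zeta_{yyy}=O(y^{-2})$. Write $b=\gamma$, and differentiate in $b$ the identity
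\[
\int_{\zeta(b,y_1)}^{\zeta(b,y)}\sqrt{1+2b/t}\,dt=\int_{y_1}^y\sqrt{1+2\beta/s}\,dy .
\]
Since $\int_{y_1}^{y_+}dy/s\lesssim1$, we get $\sqrt{1+2b/\zeta}\;\partial_b\zeta=-\log(y/y_1)+O(1)$. This completes (i).

\textbf{Step 2: comparison with a Coulomb wave.} Put $L=L(b)$, which is large when $\varepsilon$ is small and $M$ is large. Consider $\tilde\Phi=(s\zeta_y/\zeta)^{1/2}\phi$ as a function of $t=\zeta$. By \eqref{eq:w} and \eqref{eq:eik}, it satisfies the equation and initial condition of Lemma \ref{lem:pert}, with
\[
\frac V\zeta=\frac1{4s^2\zeta_y^2}-\frac1{4\zeta^2}-\frac{\zeta_{yyy}}{2\zeta_y^3}+\frac{3\zeta_{yy}^2}{4\zeta_y^4}.
\]
By Step 1, $V$ is continuous and $|V|\lesssim1/(M+t)$. Then \eqref{eq:omega} gives $\eta\lesssim(\br b+L)/M\lesssim Le^{-L}$ for all $t$. If $b\ge0$, it gives $\eta\lesssim\omega L/M$. We have
\begin{equation}\label{eq:phi}
\phi^2=\frac{\tilde u^2}{\pi n(-b)\,s\,\zeta_y},
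\end{equation}
and, by Lemma \ref{lem:pert} and \eqref{eq:mono}, $r=\tilde u-u$ obeys the three bounds stated in (iii).

\textbf{Step 3: the eigenvalues.} Let $\alpha(\beta)$ be the value at $y_+$ of the continuous argument of $w_y+iw$ that tends to $0$ as $y\downarrow0$. By Sturm's comparison theorem, $\alpha$ is strictly increasing. By the symmetry, $U_k$ has $N-1-k$ zeros in $(W,1-W)$ and has the parity of $N-1-k$ about $1/2$. Since $s_y(y_+)=0$, this means that $\alpha(\beta_k)=(N-k)\pi/2$.

We claim that, for $|\beta|\le2\varepsilon M$,
\begin{equation}\label{eq:quant}
\alpha(\beta)=P(b)+O(Le^{-L}),\qquad P(b):=\vartheta(b,\zeta(b,y_+)).
\end{equation}
At $Z=\zeta(b,y_+)$, Lemma \ref{lem:pert} and \eqref{eq:hasym} give $\tilde u'+i\tilde u=e^{i\vartheta}+O(Le^{-L})$. The function $w$ is a positive multiple of $\zeta_y^{-1/2}\tilde u$ and has the same zeros. So, by Step 1, $\alpha(\beta)$ differs by $O(e^{-L})$ from the continuous argument of $\tilde u'+i\tilde u$ at $Z$. This proves \eqref{eq:quant} up to an integer multiple of $2\pi$.

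By continuity, that integer does not change if we scale $V$ to $0$, then move $b$ to $0$, and then increase $Z$. For $V=0$ and $b=0$ we have $u=\sqrt{\pi t/2}\,J_0(t)$ and $\vartheta=t+\pi/4$. The $m$-th positive zero of $J_0$ is $(m-\frac14)\pi+o(1)$, so the integer is $0$.

By \eqref{eq:phase} and (i),
\[
P(0)=\tfrac\pi2\big(N-2NW+\tfrac12\big),\qquad P'(b)=L(b)+O(1).
\]
Together with \eqref{eq:quant} and the monotonicity of $\alpha$, these formulas give (ii). If $|\beta_k|\le\varepsilon M$, they also give $|k-2NW|\lesssim\varepsilon M\log(1/\varepsilon)$; thus $k\ge1$, because $2NW\ge M/\pi$. Finally, $\alpha$ increases by more than $\pi/2$ as $b$ runs over $[\gamma_k,\gamma_k+1]$. So $\gamma_{k-1}$ lies in this interval, and
\[
(\gamma_{k-1}-\gamma_k)(L_k+O(1))=\pi/2+O(L_ke^{-L_k}).
\]
This is the first formula of (iii).

\textbf{Step 4: normalization.} Let $\beta=\beta_k$. For $y\le y_1$, \eqref{eq:cauchy} and (i) give
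\[
\frac{dy}{s\zeta_y}=\Big(1+O\Big(\frac{|b|+t}M\Big)\Big)\frac{dt}t .
\]
In this range $\int|\tilde u^2-u^2|\,dt/t\lesssim L^2e^{-L}$, by Lemmas \ref{lem:pert} and \ref{lem:coul}(iii) and \eqref{eq:omega}. Also $\int\tilde u^2\,dt\lesssim M$, since $\tilde u=O(1)$ for $t\ge4\br b$. The range $y\ge y_1$ contributes $O(\int_{y_1}^{y_+}dy/s)=O(1)$. Lemma \ref{lem:coul}(iii) now yields
\[
\int_0^{y_+}\frac{\tilde u^2}{s\zeta_y}\,dy=\frac L2+O(1).
\]
By \eqref{eq:phi} and the symmetry,
\[
1-\lambda_k=\frac{U_k(W)^2}{\pi^2N}\,\frac{L+O(1)}{n(-b)},\qquad\lambda_k=\frac{U_k(W)^2}{\pi^2N}\,\frac{L+O(1)}{n(b)} .
\]
Add these identities and use $1/n(b)+1/n(-b)=1/(n(b)n(-b))=4\cosh^2\pi b$. This gives the formulas for $U_k(W)^2$ and $1-\lambda_k$. Substituting in \eqref{eq:phi} completes (iii).

\textbf{Step 5: the tail.} Let $\beta>0$ and $q=(1-N^{-2})s+2\beta$. Sonin's function $\phi^2+s\phi_y^2/q$ has derivative $-(sq)_y\phi_y^2/q^2\le0$, so it is at most $1$. This proves the first claim of (iv).

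Now let $\beta\ge\varepsilon M\ge1$. The potential $\mathcal Q\ge1$ in \eqref{eq:w} is nonincreasing, and hence so is $\mathcal Qw^2+w_y^2$. At $s=1$ this quantity is $O(\beta)$, by the bound on Sonin's function. Therefore
\begin{equation}\label{eq:sonin}
s\phi^2\lesssim\beta\min\{1,y\}.
\end{equation}

Inside the band, put $\tau=-y\in[0,\varepsilon M/2]$. There $|s|\le2\tau\le\beta$. So \eqref{eq:ode} shows that $\phi$ is positive and $(|s|\phi_\tau)_\tau\ge\beta\phi$. Iterating the inequality $\phi_\tau\ge\frac\beta{2\tau}\int_0^\tau\phi$ gives
\[
\phi\ge\sum_{j\ge0}\frac{(\beta\tau/2)^j}{j!^2}=I_0(\sqrt{2\beta\tau}).
\]
Since $I_0(x)^2\gtrsim x^2e^x$, we have $\phi^2\gtrsim\beta e^{\varepsilon M}$ at $\tau=\varepsilon M/2$. Evaluating $\sum_jU_j^2=N$ at that point gives
\[
\sum_{\beta_j>\varepsilon M}\beta_jU_j(W)^2\lesssim Ne^{-\varepsilon M}.
\]
By \eqref{eq:sonin}, these indices contribute $O(e^{-\varepsilon M}\min\{1,y\})$ to $\frac sN\rho_{k+1}(\xi)$. This suffices, as $2\pi\gamma_k\le\varepsilon M$. By (iii) and Lemma \ref{lem:coul}(i), each remaining index $j\le k$ contributes $O((\gamma_{j-1}-\gamma_j)\,n(\gamma_j)\min\{1,y\})$. The sum of these terms is $O(e^{-2\pi\gamma_k}\min\{1,y\})$. \qed

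\subsection{Proof of Lemma \ref{lem:class}}
Write $s$ in place of $t$ in the first assertion. Let $\nu$ be either of the probability measures
\[
\tfrac\pi2\psi(b,s)^2\,db,\qquad\tfrac1N\textstyle\sum_kU_k(\xi)^2\,\delta_{\beta_k}.
\]
We claim that $\int b^2\,d\nu\lesssim(1+s)^2$ and that, for $s\ge1$ and $\tau\in\mathbb R$,
\begin{equation}\label{eq:char}
\Big|\int e^{-2i\tau b/s}\,d\nu(b)-\int_0^1e^{i\tau(1-z^2)}\,dz\Big|\lesssim s^{-1/2}|\tau|(1+|\tau|)^2 .
\end{equation}

For the first measure, let $\chi(x)=e^{is\tanh x}\sech x$. By Plancherel's theorem, the second moment is $\frac18\|\chi'\|_2^2$, and the first integral in \eqref{eq:char} equals
\[
\frac12\int\chi(x+\tau/s)\overline{\chi(x)}\,dx=\frac12\int e^{i\tau\sech^2x}\sech^2x\,dx+O\Big(\frac{|\tau|+\tau^2}s\Big).
\]
The substitution $z=\tanh x$ proves the claim.

The second measure is the spectral measure of $T$ for the unit vector $N^{-1/2}\mathbf e_\xi$. Let $x=2\pi|\xi|$ and $z_m=(2m-N+1)/N$. For $\varphi\in C^2[-2,2]$, put $\varphi_m=\varphi(z_m)$ and $v_m=e^{imx}\varphi_m$. Then
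\begin{align*}
Me^{-imx}(Tv)_m={}&(c_m+c_{m+1})(\cos x-\cos2\pi W)\,\varphi_m\\
&+\cos x\,\big(c_{m+1}(\varphi_{m+1}-\varphi_m)-c_m(\varphi_m-\varphi_{m-1})\big)\\
&+i\sin x\,(c_{m+1}\varphi_{m+1}-c_m\varphi_{m-1}).
\end{align*}
Here $c_m+c_{m+1}=(N^2(1-z_m^2)-1)/4$. The second line is $O(\|\varphi\|_{C^2})$ and the third is $O(N\sin x\,\|\varphi\|_{C^1})$. As $M\ge1$, we have $s\le N^2$ and $N\sin x/M=s_y\le\sqrt{1+4s}$. Hence
\[
e^{-imx}(Tv)_m=-\tfrac s2(1-z_m^2)\varphi_m+O\big((1+\sqrt s)\|\varphi\|_{C^2}\big).
\]
The choice $\varphi=1$ bounds the second moment. With $\varphi(z)=e^{i\tau(1-z^2)}$, Duhamel's formula for the unitary group $e^{-2i\tau T/s}$ gives \eqref{eq:char} with $\frac1N\sum_me^{i\tau(1-z_m^2)}$ in place of the second integral. The error in this Riemann sum is $O(|\tau|/N)=O(|\tau|s^{-1/2})$. The claim is proved.

If $s\le|\beta|^{1/2}$, then $F_{\rm cl}(\beta,s)=\one_{\{\beta<0\}}$, and Chebyshev's inequality proves the lemma. Otherwise, test \eqref{eq:char} against indicators of intervals mollified at scale $\delta$. Their Fourier transforms are $O(|\tau|^{-1}(1+\delta|\tau|)^{-4})$, so the error is $O(s^{-1/2}\delta^{-3})$. The law of $1-z^2$ gives mass $O(\sqrt\delta)$ to intervals of length $\delta$. With $\delta=s^{-1/7}$, the laws of $-2b/s$ and of $1-z^2$ therefore differ by $O(s^{-1/14})=O(|\beta|^{-1/28})$ on every interval. \qed

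\begin{thebibliography}{99}

\bibitem{AR} L. D. Abreu and J. L. Romero, MSE estimates for multitaper spectral estimation and off-grid compressive sensing, \emph{IEEE Trans. Inform. Theory} 63 (2017); arXiv:1703.08190.

\bibitem{AnR} J. And\'en and J. L. Romero, Multitaper estimation on arbitrary domains, \emph{SIAM J. Imaging Sci.} 13 (2020); arXiv:1812.03225.

\bibitem{BK} A. Bonami and A. Karoui, Uniform approximation and explicit estimates for the prolate spheroidal wave functions, \emph{Constr. Approx.} 43 (2016); arXiv:1405.3676.

\bibitem{BBK} M. Boulsane, N. Bourguiba and A. Karoui, Discrete prolate spheroidal wave functions: further spectral analysis and some related applications, \emph{J. Sci. Comput.} 82 (2020); arXiv:1905.08354.

\bibitem{DW} M. A. Davenport and M. B. Wakin, Compressive sensing of analog signals using discrete prolate spheroidal sequences, \emph{Appl. Comput. Harmon. Anal.} 33 (2012); arXiv:1109.3649.

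\bibitem{Du1} T. M. Dunster, Uniform asymptotic solutions of second-order linear differential equations having a simple pole and a coalescing turning point in the complex plane, \emph{SIAM J. Math. Anal.} 25 (1994).

\bibitem{Du2} T. M. Dunster, Asymptotics of prolate spheroidal wave functions, arXiv:1601.00699.

\bibitem{KRD1} S. Karnik, J. Romberg and M. A. Davenport, Improved bounds for the eigenvalues of prolate spheroidal wave functions and discrete prolate spheroidal sequences, \emph{Appl. Comput. Harmon. Anal.} 55 (2021); arXiv:2006.00427.

\bibitem{KRD2} S. Karnik, J. Romberg and M. A. Davenport, Thomson's multitaper method revisited, \emph{IEEE Trans. Inform. Theory} 68 (2022); arXiv:2103.11586.

\bibitem{LW} H. J. Landau and H. Widom, Eigenvalue distribution of time and frequency limiting, \emph{J. Math. Anal. Appl.} 77 (1980).

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 13.

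\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{SB} K. A. Said and A. A. Beex, Non-asymptotic bounds for discrete prolate spheroidal wave functions analogous with prolate spheroidal wave function bounds, \emph{Appl. Comput. Harmon. Anal.} 63 (2023).

\bibitem{Slepian} D. Slepian, Prolate spheroidal wave functions, Fourier analysis, and uncertainty V: the discrete case, \emph{Bell System Tech. J.} 57 (1978).

\bibitem{Thomson} D. J. Thomson, Spectrum estimation and harmonic analysis, \emph{Proc. IEEE} 70 (1982).

\bibitem{Wu} H.-T. Wu, Asymptotic zero-centered spectral localization of the weighted taper in Thomson's multitaper $F$-test, arXiv:2611.01941.

\bibitem{ROAST} Z. Zhu, S. Karnik, M. B. Wakin, M. A. Davenport and J. Romberg, ROAST: rapid orthogonal approximate Slepian transform, arXiv:1712.04613.

\bibitem{ZW} Z. Zhu and M. B. Wakin, Approximating sampled sinusoids and multiband signals using multiband modulated DPSS dictionaries, \emph{J. Fourier Anal. Appl.} 23 (2017); arXiv:1507.00029.

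\end{thebibliography}
\end{document}
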